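\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Liso}{\mathsf L_{\mathrm{iso}}}
\newcommand{\Piso}{\mathsf P_{\mathrm{iso}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Singleton Diophantine Tests, Hidden Determinants,\\ and Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkholz and Grohe proved that solving the Sherali--Adams equations for graph isomorphism over the integers requires a linear level. Their examples are easy for the \emph{singleton} version of this test, which pins a vertex to an image, solves the equations, discards the pair if there is no solution, and repeats. The best lower bound for singleton tests in the literature, due to Gkantzounis, is doubly logarithmic.

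We prove an optimal, linear lower bound for the singleton test. It holds for every fixed number $c$ of simultaneously pinned vertices, with no limit on the number of rounds, and even if the test may also use the Lasserre hierarchy and the polynomial calculus over all fields. The graphs that fool level $\ell$ have $\ell\cdot(c+1)^{O(c)}$ vertices and maximum degree $(c+1)^{O(c)}$. So level $n^{1-o(1)}$ is still needed with $o(\log n/\log\log n)$ pins. If the number of pins is unrestricted, as in the cohomological Weisfeiler--Leman algorithm, we show that $t$ rounds need level $\Omega(n^{1/t})$.

The main construction consists of two linear systems, in different characteristics, on which a group of triangular matrices acts. They demand opposite values of the determinant, which cannot be read off from the images of a few vectors.
\end{abstract}

\section{Introduction}

An isomorphism between graphs $G$ and $H$ can be described by linear equations in variables $[\pi]$, one for each partial map $\pi$ of size at most $\ell$. Solving these equations over the nonnegative reals is essentially the Weisfeiler--Leman algorithm, and the graphs of Cai, F\"urer and Immerman \cite{CFI} show that this needs a \emph{level} $\ell$ that is linear in the number $n$ of vertices. Solving them over the integers takes time $n^{O(\ell)}$ as well, and it distinguishes the CFI-graphs. Berkholz and Grohe \cite{BG} proved that this \emph{Diophantine test} also needs level $\Omega(n)$. They proved the same bound for the degree of the polynomial calculus over all prime fields simultaneously.

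Their graphs encode the disjunction of an unsolvable system modulo $2$ and an unsolvable system modulo $3$. The two branches give rational solutions with coprime denominators, and these combine to an integral solution. The argument breaks down once the algorithm may \emph{pin} a vertex, that is, prescribe its image. A pin selects a branch, and each branch alone has no integral solution.

Pinning is a standard way of strengthening a relaxation. One pins a pair, discards it if the relaxation becomes infeasible, and iterates until nothing changes. The resulting \emph{singleton} algorithms are powerful. Zhuk \cite{Zhuk26} has shown that the singleton version of a fixed level of the Diophantine relaxation, combined with arc consistency, solves every tractable finite-domain constraint satisfaction problem. The cohomological Weisfeiler--Leman algorithm of \'O~Conghaile \cite{OC} pins up to $\ell$ vertices at a time, and at level $2$ it distinguishes the coloured graphs of Berkholz and Grohe \cite{Gk}. Gkantzounis \cite{Gk} recently showed that no fixed level of it decides isomorphism. His examples have size doubly exponential in $\ell$, so they give the bound $\ell=\Omega(\log\log n)$.

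We show that the linear lower bound of Berkholz and Grohe holds for singleton tests. To cover the variants at once we introduce the \emph{$(\ell,c)$-test}. It works at level $\ell$. It runs the Diophantine test and the polynomial calculus over all fields with up to $c$ pins, and it runs the Lasserre relaxation with up to $\ell$ pins. Whatever one of these discards is removed for all of them, and the process is repeated to a fixed point. Our main result, Theorem~\ref{thm:main}, gives non-isomorphic graphs with
\[
n\le \ell\cdot(c+1)^{O(c)}
\]
vertices that the $(\ell,c)$-test does not distinguish. For every fixed $c$ the level needed is therefore $\Theta(n)$, and the hard graphs have bounded degree. Both lower bounds of \cite{BG} concern the first round with nothing pinned, so both are contained in this statement.\footnote{Theorem~4.1 of \cite{BG} is stated for $3$-regular graphs, but the or-construction in its proof creates vertices of linear degree. We make no claim about $3$-regular graphs.}

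Like Gkantzounis, we replace the visible disjunction by a sign that few pins cannot see. He uses the sign of a permutation acting on large subsets. We use the determinant of an upper triangular $d\times d$ matrix over $\FF_p$ with diagonal entries $\pm1$. Any $d-1$ vectors are fixed by such a matrix of determinant $-1$, so they do not reveal the determinant. A linear system over $\FF_2$ can easily demand determinant $-1$. The crucial step is to find a system over $\FF_p$ that demands determinant $1$, although each of its equations refers to only three vectors. We obtain it from finite differences along lines. We then spread both systems over an expander. This separates the two parameters: the dimension $d$ protects against the pins, and the expander protects against the level.

We do not obtain a polynomial bound when neither the pins nor the rounds are restricted. For $c=\ell$, Theorem~\ref{thm:main} gives only $\ell=\Omega(\log n/\log\log n)$, and Proposition~\ref{prop:barrier} shows that hiding a sign of a solvable group in this way cannot withstand more than $O(\log n)$ pins. However, either restriction alone suffices for a polynomial bound. Theorem~\ref{thm:rounds} shows that $t$ rounds of the $(\ell,\ell)$-test, and hence of the cohomological algorithm, need level $\Omega(n^{1/t})$.

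\subsection*{Related Work}
The correspondence between the Sherali--Adams hierarchy and the Weisfeiler--Leman algorithm is due to Atserias and Maneva \cite{AM} and Malkin \cite{Mal}. Linear lower bounds for the Lasserre hierarchy were proved in \cite{OWWZ,SSC}. Our treatment of the polynomial calculus and of semidefiniteness follows the Fourier arguments of Buss et al.\ \cite{BGIP}, Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}. Combining solutions with coprime denominators is the idea of \cite{BG}. Making two characteristics disagree about a hidden sign is the idea of \cite{Gk}, from which we also take a small gadget. The algebra in Lemma~\ref{lem:det} is related to the characterisation of low-degree polynomials by their restrictions to lines \cite{FS}.

For constraint satisfaction, Lichter and Pago \cite{LP} extended the construction of \cite{BG} to several algorithms that combine local consistency or linear programming with an integer relaxation. They also showed that cohomological consistency solves their tractable examples. Linear lower bounds for cohomological consistency are known for certain NP-complete templates \cite{CN,LP}. These do not yield non-isomorphic graphs.

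\section{Singleton Tests for Graph Isomorphism}

\subsection{Preliminaries}
Graphs are finite, simple and undirected. Our constructions use vertex colours, which isomorphisms must preserve; Lemma~\ref{lem:colours} removes them. We identify a partial map from $V(G)$ to $V(H)$ with a subset of $V(G)\times V(H)$. A \emph{partial isomorphism} is an isomorphism between induced subgraphs. Throughout, $\ell\ge2$.

\subsection{Equations for Graph Isomorphism}
The system $\Liso^\ell(G,H)$ of \cite{BG} has a variable $[\pi]$ for each $\pi\subseteq V(G)\times V(H)$ with $|\pi|\le\ell$. Its equations are $[\emptyset]=1$, then $[\pi]=0$ for each $\pi$ that is not a partial isomorphism, and finally
\begin{equation}\label{eq:marg}
\sum_{v'\in V(G)}[\pi\cup\{(v',w)\}]=[\pi]=\sum_{w'\in V(H)}[\pi\cup\{(v,w')\}]
\end{equation}
for all $\pi$ with $|\pi|<\ell$, all $v\in V(G)$ and all $w\in V(H)$. We call a solution $\Phi$ \emph{semidefinite} if it is rational and nonnegative and the matrix $(\Phi[\pi\cup\pi'])_{|\pi|,|\pi'|\le\ell/2}$ is positive semidefinite.

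The polynomial system $\Piso(G,H)$ has variables $[v\mapsto w]$. It consists of the polynomials $\sum_v[v\mapsto w]-1$ and $\sum_w[v\mapsto w]-1$, and of the products $[v\mapsto w][v'\mapsto w']$ for which $\{(v,w),(v',w')\}$ is not a partial isomorphism. A \emph{polynomial calculus refutation} of a system derives $1$ from its polynomials and the polynomials $x^2-x$, using linear combinations and multiplication by variables. Its \emph{degree} is the largest degree of a polynomial in it.

\subsection{Pinning and Pruning}
Let $S$ be a set of partial isomorphisms of size at most $\ell$, and let $s$ be a partial isomorphism. A set $\pi$ of size at most $\ell$ is \emph{forbidden for $(S,s)$} if $\pi\notin S$ or $\pi\cup s$ is not a partial isomorphism. Let $\mathsf L(S,s)$ be $\Liso^\ell(G,H)$ together with the equations $[\pi]=0$ for all forbidden $\pi$. Let $\mathsf P(S,s)$ be $\Piso(G,H)$ together with the monomials $\prod_{(v,w)\in\pi}[v\mapsto w]$ for all forbidden $\pi$. We consider three conditions on $s$ relative to $S$.
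\begin{itemize}
\item[(L)] $\mathsf L(S,s)$ has a semidefinite solution.
\item[(D)] $\mathsf L(S,s)$ has a semidefinite solution, and an integral solution whose support is contained in the support of that semidefinite solution.
\item[(P)] There is no field over which $\mathsf P(S,s)$ has a refutation of degree at most $\ell$.
\end{itemize}
Each condition remains true if $S$ is enlarged.

\begin{defn}
Let $0\le c\le\ell$. The \emph{$(\ell,c)$-test} starts with the set $S_0$ of all partial isomorphisms of size at most $\ell$. The set $S_{i+1}$ consists of those $s\in S_i$ that satisfy (L) relative to $S_i$ and, if $|s|\le c$, also (D) and (P). The test \emph{distinguishes $G$ and $H$ in $t$ rounds} if $\emptyset\notin S_t$. It \emph{distinguishes} them if it does so for some $t$.
\end{defn}

The restrictions of an isomorphism are never discarded, so the test is sound. For $\ell\ge n$ it is complete. We use it only to dominate other algorithms, and do not discuss its running time.

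One round of the $(\ell,0)$-test includes the two algorithms of \cite{BG}. The support of a nonnegative solution is locally consistent, so the $(2k,1)$-test includes Zhuk's algorithm $\mathrm{Singl}(\mathrm{AC}+\mathrm{AIP}^k)$ \cite{Zhuk26}, applied to the usual binary encoding of isomorphism with variables $V(G)$ and domain $V(H)$. Finally, each round of the $(\ell,\ell)$-test includes a round of the cohomological algorithm of \cite{OC} with $\ell$ pebbles. Indeed, the integral solution in (D) extends $s$ and $s^{-1}$ to $\ZZ$-linear global sections, and the nonnegative solution gives the bijective forth property by Hall's theorem (see \cite[Section~3]{Gk}).

\section{Affine Strategies}

All three conditions will be verified by a single kind of witness.

\begin{defn}
Let $q$ be a prime. A \emph{$q$-strategy for $(S,s)$} consists of
\begin{itemize}
\item partitions $(G_u)_{u\in J}$ of $V(G)$ and $(H_u)_{u\in J}$ of $V(H)$ into \emph{blocks};
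\item for each $u\in J$, a nonempty finite affine space $A_u$ over $\FF_q$ and a bijection $\pi_a\colon G_u\to H_u$ for each $a\in A_u$;
\item for each $U\subseteq J$ with $|U|\le3\ell$, a nonempty affine subspace $A_U\subseteq\prod_{u\in U}A_u$.
\end{itemize}
For $a\in A_U$ we write $\pi_a=\bigcup_{u\in U}\pi_{a_u}$. We require:
\begin{itemize}
\item[(S1)] for $U'\subseteq U$, the projection of $A_U$ to $U'$ is $A_{U'}$;
\item[(S2)] for $a\in A_U$, no subset of $\pi_a$ of size at most $\ell$ is forbidden for $(S,s)$.
\end{itemize}
\end{defn}

Inverting all bijections gives a $q$-strategy from $H$ to $G$. Several $q$-strategies on disjoint vertex sets have a \emph{product}: take all their blocks, and let $A_U$ be the product of the corresponding spaces. The product satisfies (S1). A single bijection is a $q$-strategy for its own restrictions, for every $q$, with one block and a one-point space.

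\begin{lem}\label{lem:strategy}
Suppose that there is a $q$-strategy for $(S,s)$.
\begin{enumerate}[label=(\alph*)]
\item $\mathsf P(S,s)$ has no refutation of degree at most $\ell$ over any field of characteristic different from $q$.
\item $\mathsf L(S,s)$ has a semidefinite solution whose denominators are powers of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an origin in each $A_u$, and let $A=\bigoplus_{u\in J}A_u$. The \emph{support} of a linear form $\alpha$ on $A$ is the set of $u$ such that $\alpha$ is nonzero on $A_u$. Let $\FF$ be a field of characteristic different from $q$. After extending it, we may assume that it contains a primitive $q$th root of unity $\omega$. The characters $\chi_\alpha(a)=\omega^{\alpha(a)}$ form a basis of the functions $A\to\FF$. Let $F_j$ be the span of the $\chi_\alpha$ with support of size at most $j$. It contains every function that depends on at most $j$ blocks.

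For forms $\alpha,\beta$ with supports of size at most $\ell$, write $\alpha\sim\beta$ if $\alpha-\beta$ is constant on $A_U$, and call the constant $\kappa(\alpha,\beta)$. Here $U$ is any set of size at most $3\ell$ that contains the support of $\alpha-\beta$; by (S1) the choice does not matter. Taking for $U$ the union of three supports, we see that $\sim$ is an equivalence relation and that $\kappa(\alpha,\beta)+\kappa(\beta,\gamma)=\kappa(\alpha,\gamma)$. Choose a representative $\rho$ of each class and a formal basis vector $\mathbf e_\rho$. Define a linear map $R$ on $F_\ell$ by
\[
R\chi_\alpha=\omega^{\kappa(\alpha,\rho)}\,\mathbf e_\rho\qquad\text{for }\alpha\sim\rho.
\]
Then $R1\ne0$, and $R$ has two further properties.

First, if $f$ depends only on the blocks in a set $U$ with $|U|\le\ell$ and vanishes on $A_U$, then $Rf=0$. Indeed, for forms supported in $U$ we have $\chi_\alpha=\omega^{\kappa(\alpha,\beta)}\chi_\beta$ on $A_U$ if $\alpha\sim\beta$, while characters from different classes are linearly independent on $A_U$. So the contribution of each class to $Rf$ vanishes.

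Second, if $f\in F_{\ell-1}$, $Rf=0$ and $f'\in F_1$, then $R(f'f)=0$. Indeed, $f$ is a linear combination of binomials $\chi_\alpha-\omega^{\kappa(\alpha,\beta)}\chi_\beta$ with $\alpha\sim\beta$ and supports of size at most $\ell-1$. Multiplying by a character $\chi_\gamma\in F_1$ replaces $\alpha,\beta$ by $\alpha+\gamma,\beta+\gamma$. These have the same difference, so the new binomial is again in the kernel of $R$.

(a) For $v\in G_u$, substitute for $[v\mapsto w]$ the indicator function of $\pi_{a_u}(v)=w$. Polynomials of degree $j$ become elements of $F_j$. The linear axioms and the axioms $x^2-x$ become zero, because each $\pi_{a_u}$ is a bijection from $G_u$ to $H_u$. Every other axiom is the monomial of a forbidden set, so $R$ kills it by (S2) and the first property. By the second property, $R$ kills every line of a derivation of degree at most $\ell$. Hence $1$ is not derivable.

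(b) Let $\Phi[\pi]$ be the probability that $\pi\subseteq\pi_a$ for uniformly random $a\in A_U$, where $|U|\le\ell$ and the blocks in $U$ cover the domain of $\pi$. An affine surjection preserves uniformity, so by (S1) this does not depend on $U$. The denominators are powers of $q$. Forbidden sets get the value $0$ by (S2). The equations \eqref{eq:marg} hold because each $\pi_{a_u}$ is a bijection.

Now take $\FF=\mathbb C$, and let the $\mathbf e_\rho$ be orthonormal. For forms supported in $U$, the average of $\chi_\alpha\overline{\chi_\beta}$ over $A_U$ is $\omega^{\kappa(\alpha,\beta)}$ if $\alpha\sim\beta$, and $0$ otherwise. Thus it equals $\langle R\chi_\alpha,R\chi_\beta\rangle$. If $f_\pi$ is the function substituted for the monomial of $\pi$, it follows that $\Phi[\pi\cup\pi']=\langle Rf_\pi,Rf_{\pi'}\rangle$ for $|\pi|,|\pi'|\le\ell/2$. This is a Gram matrix.
\end{proof}

An \emph{$(\ell,c)$-chain of length $t$} for $G,H$ is a sequence $S^0\supseteq S^1\supseteq\dots\supseteq S^t\ni\emptyset$ of sets of partial isomorphisms of size at most $\ell$ with the following property. For each $i<t$ and $s\in S^{i+1}$ there is a $q$-strategy for $(S^i,s)$ for some prime $q$, and if $|s|\le c$, for two different primes $q$.

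\begin{lem}\label{lem:chain}
If $G,H$ have an $(\ell,c)$-chain of length $t$, then the $(\ell,c)$-test does not distinguish them in $t$ rounds.
\end{lem}

\begin{proof}
By induction on $i$, it suffices to show that each $s\in S^{i+1}$ satisfies the required conditions relative to $S^i$. Lemma~\ref{lem:strategy}(b) gives (L). Suppose that $s$ has strategies for two primes $q\neq q'$. Every field has characteristic different from one of them, which gives (P). Let $\Phi,\Phi'$ be the two semidefinite solutions, and choose $k$ such that $q^k\Phi$ and $q'^k\Phi'$ are integral. As in \cite[Lemma~2.1]{BG}, choose integers $m,m'$ with $mq^k+m'q'^k=1$. Then $mq^k\Phi+m'q'^k\Phi'$ is an integral solution. Its support lies in that of the semidefinite solution $(\Phi+\Phi')/2$, which gives (D).
\end{proof}

\begin{lem}\label{lem:colours}
Let $G,H$ be non-isomorphic coloured graphs with at most $n$ vertices and no isolated vertices, using at least two colours. Suppose that all degrees and all colour classes have size at most $\Delta$. Then there are non-isomorphic uncoloured graphs with $O(n)$ vertices and maximum degree $O(\Delta)$ that have an $(\ell,c)$-chain of length $t$ whenever $G,H$ have one.
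\end{lem}

\begin{proof}
Let the colours be $1,\dots,m$. Add to both graphs a path $r_1,\dots,r_m$, and join $r_i$ to all vertices of colour $i$. Attach one leaf to each $r_i$ and a second leaf to $r_1$. The new leaves are the only vertices of degree one. So an isomorphism fixes each $r_i$ and preserves the colours, and none exists. Extend the maps of a chain in all ways by subsets of the identity on the new vertices, subject to the size bound $\ell$. Extend each strategy by one block on which the map is the identity.
\end{proof}

\section{Equivariant Linear Systems}\label{sec:systems}

Let $B$ be a coloured graph and $\Gamma=\Aut(B)$. A \emph{$\Gamma$-system over $\FF_q$} consists of $\Gamma$-invariant sets $X,Y\subseteq V(B)$, a matrix $M\in\FF_q^{Y\times X}$ with $M_{gy,gx}=M_{y,x}$ for all $g\in\Gamma$, and two vectors $b,b'\in\FF_q^Y$. The group acts on $\FF_q^Y$ by $(gb)_{gy}=b_y$. We say that $g$ \emph{solves} the system if
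\[
g^{-1}b'-b\in\im M.
\]
In this section we fix $B$ and finitely many $\Gamma$-systems over distinct prime fields, and we turn them into two graphs.

By Lemma~\ref{lem:expander} there is a connected $3$-regular graph $K$ with $O(\ell)$ vertices such that, for each $U\subseteq V(K)$ with $|U|\le4\ell$, the graph $K-U$ has a component $C(U)$ containing more than half of $V(K)$. Note that $U'\subseteq U$ implies $C(U)\subseteq C(U')$. Orient the edges of $K$, and fix a vertex $u^*$.

For each system we introduce \emph{inner variables} $(x,u)$ and \emph{flow variables} $(y,f)$, where $x\in X$, $y\in Y$, $u\in V(K)$ and $f\in E(K)$. The \emph{variables at $u$} are the $(x,u)$ and the $(y,f)$ with $f$ incident with $u$. For an assignment $\xi$ of values in $\FF_q$ to the variables, let
\[
\Lambda_{y,u}(\xi)=\sum_{x\in X}M_{y,x}\,\xi(x,u)+\sum_{f\text{ leaves }u}\xi(y,f)-\sum_{f\text{ enters }u}\xi(y,f).
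\]
Let $\beta(y,u^*)=b_y$ and $\beta(y,u)=0$ for $u\ne u^*$. Define $\beta'$ from $b'$ in the same way. The group $\Gamma$ acts on variables through their first coordinate.

The coloured graph $G$ has three kinds of vertices.
\begin{itemize}
\item \emph{Base vertices} $(v,u)$ for $v\in V(B)$ and $u\in V(K)$, coloured by $u$ and the colour of $v$. For each $u$ they form a copy of $B$. We also join $(v,u)$ to $(v,u')$ for each edge $uu'$ of $K$.
\item \emph{Value vertices} $(z,\alpha,i)$ for each variable $z$ of the system over $\FF_q$, each $\alpha\in\FF_q$ and each $i\in\{0,1,2\}$. They are coloured by $q$, $i$ and the second coordinate of $z$. As in \cite{Gk}, the paths $(z,\alpha,0),(z,\alpha,1),(z,\alpha,2),(z,\alpha+1,0)$ join them into a cycle whose colour-preserving automorphisms are the translations of $\alpha$. We join $(z,\alpha,0)$ to the base vertex $(x,u)$ if $z=(x,u)$, and to the base vertex $(y,u)$ if $z=(y,f)$ and $f$ leaves $u$.
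\item \emph{Equation vertices} $(y,u,\balpha)$, coloured by $q$ and $u$, for each assignment $\balpha=(\alpha_z)$ to the variables occurring in $\Lambda_{y,u}$ with $\Lambda_{y,u}(\balpha)=\beta(y,u)$. We join $(y,u,\balpha)$ to the base vertex $(y,u)$ and to all $(z,\alpha_z,0)$.
\end{itemize}
The graph $H$ is defined in the same way with $\beta'$ in place of $\beta$. The block $G_u$ consists of the base and equation vertices with index $u$, and of the value cycles attached to these base vertices. The block $H_u$ is defined likewise. For a partial map $s$, let $U(s)$ be the set of $u$ such that $G_u$ meets the domain of $s$.

Let $g\in\Gamma$, and let $\xi$ assign values to the variables of all the systems. We say that $(g,\xi)$ is \emph{correct at $(y,u)$} if
\begin{equation}\label{eq:correct}
\Lambda_{y,u}(\xi)=\beta'(gy,u)-\beta(y,u).
\end{equation}
Define a partial map $\pi_{g,\xi}$ by $(v,u)\mapsto(gv,u)$ and $(z,\alpha,i)\mapsto(gz,\alpha+\xi(z),i)$. If $(g,\xi)$ is correct at $(y,u)$, we also map $(y,u,\balpha)$ to the equation vertex over $(gy,u)$ that gives $gz$ the value $\alpha_z+\xi(z)$. This vertex exists by \eqref{eq:correct} and the invariance of $M$. By construction, $\pi_{g,\xi}$ is a partial isomorphism. If $(g,\xi)$ is correct at all $(y,u)$ for a given $u$, then $\pi_{g,\xi}$ maps $G_u$ bijectively onto $H_u$. This bijection depends only on $g$ and the values of the variables at $u$.

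\begin{lem}\label{lem:sound}
Every isomorphism from $G$ to $H$ has the form $\pi_{g,\xi}$, where $(g,\xi)$ is correct everywhere. Moreover, $g$ solves all the systems.
\end{lem}

\begin{proof}
An isomorphism induces an element of $\Gamma$ on each copy of $B$. Since $K$ is connected, the edges between the copies force these elements to be equal to a single $g$. A value cycle is determined by its colours and its base vertex. So the cycle of $z$ is mapped to the cycle of $gz$, with some translation $\xi(z)$. An equation vertex is determined by its neighbours, and the existence of its image gives \eqref{eq:correct}. When we sum \eqref{eq:correct} over $u$, the flow variables cancel, and we obtain
\begin{equation}\label{eq:sum}
M\Bigl(\sum_u\xi(\cdot,u)\Bigr)=g^{-1}b'-b.\qedhere
\end{equation}
\end{proof}

For $|U|\le4\ell$, we call $(g,\xi)$ \emph{good for $U$} if it is correct at all $(y,u)$ with $u\notin C(U)$, in all the systems. It is then good for every subset of $U$.

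\begin{lem}\label{lem:move}
Let $(g,\xi)$ be good for $U$, let $u_0\in C(U)$, and fix one of the systems.
\begin{enumerate}[label=(\alph*)]
\item By changing only flow variables on edges inside $C(U)$, we can make $(g,\xi)$ correct at all $(y,u)$ of this system with $u\neq u_0$.
\item If $g$ solves the system, then by also changing the inner variables at $u_0$ we can make $(g,\xi)$ correct at all $(y,u)$ of this system.
\end{enumerate}
Neither change affects a variable at a vertex of $U$.
\end{lem}

\begin{proof}
(a) Take a spanning tree of $C(U)$ rooted at $u_0$. For each $y$, process the vertices $u\ne u_0$ of the tree from the leaves upwards. Satisfy \eqref{eq:correct} at $(y,u)$ by changing the flow variable on the edge from $u$ to its parent.

(b) After (a), the vector of errors at $u_0$ is the difference of the two sides of \eqref{eq:sum}. It lies in $\im M$ because $g$ solves the system. So it can be removed by changing $\xi(\cdot,u_0)$.
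\end{proof}

Let $S(g)$ be the set of all $s$ with $|s|\le\ell$ for which there is a \emph{witness} $\xi$, that is, an assignment such that $s\subseteq\pi_{g,\xi}$ and $(g,\xi)$ is good for $U(s)$. Every assignment is a witness for $\emptyset\in S(g)$.

\begin{lem}\label{lem:extend}
Suppose that $g$ solves all the systems except possibly the one over $\FF_q$. Let $s\in S(g)$ have witness $\xi$. Then there is a $q$-strategy for $(S(g),s)$ with blocks $G_u,H_u$. Each of its maps is a restriction of some $\pi_{g,\eta}$, where $\eta$ agrees with $\xi$ on the inner variables of the system over $\FF_q$.
\end{lem}

\begin{proof}
Let $T=U(s)$. By Lemma~\ref{lem:move}(b) we may assume that $(g,\xi)$ is correct everywhere in the other systems. For $|U|\le3\ell$, let $E_U$ be the set of assignments $\eta$ such that $(g,\eta)$ is good for $T\cup U$, and $\eta$ differs from $\xi$ only in flow variables of the system over $\FF_q$ on edges not incident with $T$. This set is defined by linear equations over $\FF_q$, and $\xi\in E_\emptyset$.

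Let $U'\subseteq U$. Then $E_U\subseteq E_{U'}$. Conversely, let $\eta\in E_{U'}$. Apply Lemma~\ref{lem:move}(a) to $T\cup U'$ and a vertex $u_0\in C(T\cup U)$. This turns $\eta$ into an element of $E_U$ without changing the variables at $T\cup U'$. In particular, $E_U\neq\emptyset$.

For $\eta\in E_U$, record for each $u\in U$ the $\FF_q$-values of the variables at $u$. Let $A_U$ be the affine space of these records, and let $A_u=A_{\{u\}}$. The previous paragraph proves (S1). The record at $u$ determines the bijection $G_u\to H_u$ induced by $\pi_{g,\eta}$, and we take this as its bijection. Finally, $\pi_{g,\eta}$ is a partial isomorphism that contains $s$. Each of its subsets of size at most $\ell$ with domain in the blocks of $U$ lies in $S(g)$, with witness $\eta$. This proves (S2).
\end{proof}

\section{Lower Bounds for Singleton Tests}\label{sec:main}

We now come to the main result.

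\begin{theo}\label{thm:main}
For all $\ell\ge2$ and $1\le c\le\ell$ there are non-isomorphic graphs with at most $\ell\cdot(c+1)^{O(c)}$ vertices and maximum degree $(c+1)^{O(c)}$ that the $(\ell,c)$-test does not distinguish.
\end{theo}

Let $d=3c+1$, and let $p$ be a prime with $d+2\le p\le2d+2$. Let $W=\FF_p^d$ have basis $e_1,\dots,e_d$, and let $W_j$ be the span of $e_1,\dots,e_j$, so that $W_0=0$. The \emph{height} $j(w)$ of a vector $w$ is the least $j$ with $w\in W_j$. Let $\Gamma$ be the group of upper triangular $d\times d$ matrices over $\FF_p$ with diagonal entries $\pm1$. It preserves every $W_j$.

\begin{lem}\label{lem:reflection}
Any $d-1$ vectors of $W$ are fixed by some $h\in\Gamma$ with $\det h=-1$.
\end{lem}

\begin{proof}
Let $L$ be their span, and let $j$ be minimal with $e_j\notin L$. Choose a linear form $\lambda$ that vanishes on $L$ and has $\lambda(e_j)=1$. Put $h(v)=v-2\lambda(v)e_j$. Then $h$ fixes $L$, and in particular $e_1,\dots,e_{j-1}$. It maps $e_j$ to $-e_j$, and for $i>j$ it adds a multiple of $e_j$ to $e_i$.
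\end{proof}

We next find the determinant in the group algebra $R=\FF_p[W]$. This algebra has a basis $(T_v)_{v\in W}$ with $T_vT_w=T_{v+w}$, and $\Gamma$ acts on it by the ring automorphisms $gT_v=T_{gv}$. Put $\theta_i=T_{e_i}-1$. Then $R=\FF_p[\theta_1,\dots,\theta_d]/(\theta_1^p,\dots,\theta_d^p)$. Let
\[
\zeta=\theta_1\theta_2\cdots\theta_d,
\]
and let $N$ be the ideal generated by the elements $(T_w-1)^{j(w)+1}$ for $w\neq0$.

\begin{lem}\label{lem:det}
We have $\zeta\notin N$, and $g\zeta\equiv\det(g)\,\zeta\pmod N$ for all $g\in\Gamma$.
\end{lem}

\begin{proof}
Let $I_j$ be the ideal generated by $\theta_1,\dots,\theta_j$, with $I_0=0$. For $w=\sum_{i\le j}w_ie_i$ we have $T_w=\prod_{i\le j}(1+\theta_i)^{w_i}$. Hence
\begin{equation}\label{eq:linear}
T_w-1\equiv\sum_{i\le j}w_i\theta_i\pmod{I_j^2}.
\end{equation}
We claim that $N=\sum_{j=1}^dI_j^{j+1}$. The inclusion from left to right follows from \eqref{eq:linear}. For the converse, fix $j$. For every $w\in W_j$, the element $(T_w-1)^{j+1}$ lies in $N$, and it is congruent to $(\sum_iw_i\theta_i)^{j+1}$ modulo $I_j^{j+2}$. Since $j+1<p$, the number $(j+1)!$ is invertible. By polarisation, these powers of linear forms therefore span all forms of degree $j+1$ in $\theta_1,\dots,\theta_j$. Thus $I_j^{j+1}\subseteq N+I_j^{j+2}$. Multiplying repeatedly by $I_j$ gives $I_j^{j+1}\subseteq N+I_j^{m}$ for every $m$. As $I_j$ is nilpotent, the claim follows.

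So $N$ is spanned by the monomials that, for some $j$, have degree more than $j$ in $\theta_1,\dots,\theta_j$. The monomial $\zeta$ is not one of them, and so $\zeta\notin N$.

By \eqref{eq:linear} we have $g\theta_j\equiv g_{jj}\theta_j\pmod{I_{j-1}+I_j^2}$. Moreover,
\[
\theta_1\cdots\theta_{j-1}\,(I_{j-1}+I_j^2)\subseteq I_{j-1}^{\,j}+I_j^{j+1}\subseteq N.
\]
By induction on $j$ we get $g(\theta_1\cdots\theta_j)\equiv g_{11}\cdots g_{jj}\,\theta_1\cdots\theta_j\pmod N$. Take $j=d$.
\end{proof}

\paragraph{The system over $\FF_p$.}
We present $R/N$ as the cokernel of a matrix with sparse rows. The set $Y$ consists of the pairs $[v,w+W_i]$ with $v,w\in W$ and $0\le i\le d$. We identify them with the basis vectors of $\FF_p^Y$. The set $X$ has two kinds of elements.
\begin{itemize}
\item For each $[v,w+W_i]$ with $i<d$ there is a \emph{tree column}, equal to $[v,w+W_i]-[v,w+W_{i+1}]$.
\item For each $(v,w)\in W^2$ with $w\ne0$ there is a \emph{line column}. With $j=j(w)$, it is equal to
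\[
\sum_{m=0}^{j+1}(-1)^{j+1-m}\binom{j+1}{m}\,[v+mw,\,w+W_0].
\]
\end{itemize}
The resulting matrix $M$ is $\Gamma$-invariant. The map $[v,w+W_i]\mapsto T_v$ is a $\Gamma$-equivariant surjection from $\FF_p^Y$ onto $R$. Its kernel is spanned by the tree columns, and it sends the line column $(v,w)$ to $T_v(T_w-1)^{j(w)+1}$. Hence $\FF_p^Y/\im M\cong R/N$ as $\Gamma$-modules. Let $b=b'$ be a preimage of $\zeta$. By Lemma~\ref{lem:det},
\begin{equation}\label{eq:plus}
g\text{ solves the system over }\FF_p\iff\det g=1.
\end{equation}

Consider the row $[v,w+W_i]$. If $i\ge1$, its nonzero entries lie in the tree columns of $[v,w+\mu e_i+W_{i-1}]$ for $\mu\in\FF_p$ and, if $i<d$, in its own tree column. If $i=0$, they lie in its own tree column and, if $w\neq0$, in the line columns $(v-mw,w)$ for $0\le m\le j(w)+1$. So each row has at most $\max\{p+1,d+3\}=p+1$ nonzero entries. An element of $\Gamma$ that fixes $v$, $w$ and (if $i\geq1$) $e_i$ fixes the row and each of these columns.

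\paragraph{The system over $\FF_2$.}
Here $Y$ consists of the pairs $[j,\sigma]$ with $1\le j\le d$ and $\sigma=\pm1$, and $g[j,\sigma]=[j,g_{jj}\sigma]$. Put $\nu_j=[j,1]+[j,-1]\in\FF_2^Y$. There are $d-1$ columns $\nu_j+\nu_{j+1}$, each fixed by $\Gamma$. Their span consists of the sums of an even number of the $\nu_j$. Let $b=\sum_j[j,1]$ and $b'=b+\nu_1$. Then $g^{-1}b'-b=\nu_1+\sum_{j:\,g_{jj}=-1}\nu_j$, and so
\begin{equation}\label{eq:minus}
g\text{ solves the system over }\FF_2\iff\det g=-1.
\end{equation}
Each row has at most two nonzero entries, and the row $[j,\sigma]$ is fixed by every element of $\Gamma$ that fixes $e_j$.

\paragraph{The base graph.}
The graph $B$ has vertices $v^{(1)},v^{(2)},v^{(3)}$ for each $v\in W$, with $v^{(1)}$ joined to $v^{(2)}$ and $v^{(3)}$. The colour of $v^{(i)}$ records $i$, the height $j=j(v)$ and, if $v\ne0$, the set $\{\pm v_j\}$. For each $(v,w)\in W^2$ there is a \emph{pair vertex}, in a new colour, joined to $v^{(1)}$, $w^{(2)}$ and $(v+w)^{(3)}$. A colour-preserving automorphism of this part induces an additive, hence linear, bijection of $W$. The colours force it to lie in $\Gamma$, and every element of $\Gamma$ occurs.

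We add the rows and columns of both systems as vertices. The row $[v,w+W_i]$ is joined to the pair vertices $(v,w')$ with $w'\in w+W_i$, and so is its tree column. The line column $(v,w)$ is joined to the pair vertex $(v,w)$. These vertices are coloured by their kind. The row $[j,\sigma]$, in a further colour, is joined to all $v^{(1)}$ with $j(v)=j$ and $v_j=\sigma$. Each column of the system over $\FF_2$ gets a colour of its own. Every added vertex is determined by its colour and its neighbours. So $\Aut(B)=\Gamma$, acting on the rows and columns as described above. For each vertex of $B$ there are two vectors such that every element of $\Gamma$ fixing them fixes the vertex.

Let $G,H$ be the graphs of Section~\ref{sec:systems} for $B$ and these two systems. The next lemma says that $c$ pins do not reveal the determinant.

\begin{lem}\label{lem:switch}
If $s\in S(g)$ and $|s|\le c$, then $s\in S(gh)$ for some $h\in\Gamma$ with $\det h=-1$.
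\end{lem}

\begin{proof}
Let $\xi$ be a witness for $s\in S(g)$. To each vertex in the domain of $s$ we assign \emph{indices} in $V(B)$. A base vertex $(v,u)$ has the index $v$. A value vertex has as its index the first coordinate of its variable. An equation vertex over $(y,u)$ has the indices $y$ and all $x$ with $M_{y,x}\neq0$. In each case there are at most three vectors such that an element of $\Gamma$ fixing them fixes the indices. Since $3c=d-1$, Lemma~\ref{lem:reflection} gives $h\in\Gamma$ with $\det h=-1$ that fixes all indices of all vertices in the domain of $s$.

Choose $u_0\in C(U(s))$. In each system we modify $\xi$ as follows. We keep all inner variables, and we keep the flow variables $(y,f)$ with $hy=y$. For these $y$, equation \eqref{eq:correct} is the same for $gh$ as for $g$. For each $y$ with $hy\ne y$ we choose the flow variables $(y,f)$ anew, so that \eqref{eq:correct} holds for $gh$ at all $(y,u)$ with $u\neq u_0$. This is possible by the spanning tree argument of Lemma~\ref{lem:move}(a), applied to all of $K$.

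For the resulting assignment $\eta$, the pair $(gh,\eta)$ is good for $U(s)$. The image of a vertex in the domain of $s$ depends only on the images of its indices and on variables that we kept. Hence $s\subseteq\pi_{gh,\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:plus} and \eqref{eq:minus}, no element of $\Gamma$ solves both systems. So $G\not\cong H$ by Lemma~\ref{lem:sound}.

Let $S=\bigcup_{g\in\Gamma}S(g)$, and let $s\in S(g)$. By Lemma~\ref{lem:extend}, there is a $2$-strategy for $(S,s)$ if $\det g=1$, and a $p$-strategy if $\det g=-1$. If $|s|\le c$, then both exist by Lemma~\ref{lem:switch}. Thus the constant sequence $S,S,\dots,S$ is an $(\ell,c)$-chain of any length.

The graph $B$ has $p^{O(d)}$ vertices. Each $\Lambda_{y,u}$ contains at most $p+4$ variables, so it contributes at most $p^{p+3}$ equation vertices. Hence each block has $p^{O(p)}=(c+1)^{O(c)}$ vertices, and there are $O(\ell)$ blocks. Each colour class lies in one block, and each vertex has neighbours in at most four blocks. No vertex is isolated. Lemmas~\ref{lem:colours} and~\ref{lem:chain} complete the proof.
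\end{proof}

\begin{cor}
Consider the least level $\ell$ at which the $(\ell,c)$-test distinguishes all pairs of non-isomorphic graphs with at most $n$ vertices. It is $\Theta(n)$ for every fixed $c$, and $n^{1-o(1)}$ for $c=o(\log n/\log\log n)$. For $c=\ell$ it is $\Omega(\log n/\log\log n)$.
\end{cor}

Our proof uses a character that occurs as a composition factor of $\FF_p^Y$ and is nontrivial on the stabiliser of any $c$ elements of $Y$. We achieved this with $|Y|=2^{O(c\log(c+1))}$. For solvable groups this is optimal up to the logarithmic factor in the exponent.

\begin{prop}\label{prop:barrier}
Let a finite solvable group $\Gamma$ act on a finite set $Y$, and let $\chi\colon\Gamma\to\FF_p^\times$ be a character that occurs as a composition factor of $\FF_p^Y$. Then $\chi$ is trivial on the pointwise stabiliser of some set of at most $2\log_2|Y|$ elements of $Y$.
\end{prop}

\begin{proof}
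We use induction on $|Y|$. By passing to an orbit we may assume that $\Gamma$ is transitive. If $|Y|=1$, then $\chi$ is trivial. Otherwise choose a system of $m\ge2$ blocks of imprimitivity, possibly singletons, on which $\Gamma$ acts primitively. Let $\Gamma_0$ be the kernel of this action. A solvable primitive group is an affine group of degree $m=r^a$ with $r$ prime \cite{DM}. So there are $a+1\le2\log_2m$ blocks whose common stabiliser is $\Gamma_0$. Choose one element from each. The restriction of $\chi$ to $\Gamma_0$ is a composition factor of $\FF_p^{Y'}$ for some block $Y'$. By induction, at most $2\log_2(|Y|/m)$ further elements suffice.
\end{proof}

\section{Lower Bounds for Boundedly Many Rounds}

We now allow as many pins as the level, and bound the number of rounds instead. The case $t=1$ of the next theorem is again a linear bound.

\begin{theo}\label{thm:rounds}
There is a constant $C$ such that for all $\ell\ge2$ and $t\ge1$ there are non-isomorphic graphs with at most $(C\ell)^t$ vertices that the $(\ell,\ell)$-test does not distinguish in $t$ rounds.
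\end{theo}

We call an $(\ell,\ell)$-chain \emph{special} if its strategies exist for the two primes $2$ and $3$. The theorem follows by iterating one step.

\begin{lem}\label{lem:step}
Let $P,Q$ be non-isomorphic coloured graphs with at most $n$ vertices that have a special chain of length $t\geq0$. Then there are non-isomorphic coloured graphs with $O(\ell n)$ vertices, none of them isolated, that have a special chain of length $t+1$.
\end{lem}

\begin{proof}
Let $S^0\supseteq\dots\supseteq S^t$ be the given chain. We first construct a pair $G_q,H_q$ for each $q\in\{2,3\}$.

Apply Section~\ref{sec:systems} to a base graph with two differently coloured vertices $x,y$, so that $\Gamma=\{1\}$, and to the single system over $\FF_q$ with $M=(1)$, $b=0$ and $b'=1$. In both resulting graphs, attach to each value vertex $((x,u),\alpha,0)$ a copy of $P$ if $\alpha=0$ and a copy of $Q$ otherwise. Here attaching means joining the value vertex to all vertices of the copy. The copy becomes part of block $u$, and its vertices get new colours that record $u$ and their original colour. Call the graphs $G_q,H_q$.

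By Lemma~\ref{lem:sound} and \eqref{eq:sum}, an isomorphism from $G_q$ to $H_q$ would have $\sum_u\xi(x,u)=1$. Some $\xi(x,u)$ would be nonzero, and a copy of $P$ would be mapped onto a copy of $Q$. Hence $G_q\not\cong H_q$.

For $i\le t$, let $S_q^i$ consist of the maps $s$ with $|s|\le\ell$ for which there is an assignment $\xi$ with the following properties. The pair $(1,\xi)$ is good for $U(s)$. Outside the attached copies, $s$ is contained in $\pi_{1,\xi}$. The part of $s$ on the copy at $(u,\alpha)$ maps into the copy at $(u,\alpha+\xi(x,u))$. This part is a subset of the identity if both are copies of the same graph, an element of $S^i$ if it goes from $P$ to $Q$, and the inverse of an element of $S^i$ if it goes from $Q$ to $P$. These maps are partial isomorphisms, and $S_q^0\supseteq\dots\supseteq S_q^t\ni\emptyset$. We claim:
\begin{enumerate}[label=(\roman*)]
\item for $i<t$, $s\in S_q^{i+1}$ and $r\in\{2,3\}$ there is an $r$-strategy for $(S_q^i,s)$;
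\item there is a $q$-strategy for $(S_q^t,\emptyset)$.
\end{enumerate}

For (i), take an assignment $\xi$ that witnesses $s\in S_q^{i+1}$. The identity solves the system, so by Lemma~\ref{lem:move}(b) we can make $(1,\xi)$ correct everywhere without changing the variables at $U(s)$. Use the fixed map $\pi_{1,\xi}$ outside the copies, and the identity between matched copies of the same graph. For a copy of $P$ matched with a copy of $Q$, the part $s'$ of $s$ on it lies in $S^{i+1}$ (it may be empty). There we use an $r$-strategy for $(S^i,s')$. For a copy of $Q$ matched with a copy of $P$ we use the inverse of such a strategy. Take the product of all these strategies. Adjacency between a copy and the rest of the graph depends only on the vertex to which the copy is attached, and $\pi_{1,\xi}$ matches these vertices. So the product satisfies (S2).

For (ii), apply Lemma~\ref{lem:extend} to the empty map with witness $\xi=0$. All maps of the resulting $q$-strategy come from assignments whose inner variables are zero. So we can extend them by the identity on all attached copies.

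We now combine the two pairs by the standard or-construction \cite{KST}, as in \cite{BG}. Make the colours of the pair for $q=2$ disjoint from those of the pair for $q=3$. Let $\langle F,F'\rangle$ be the disjoint union of $F$ and $F'$ with a new \emph{apex}, in a special colour, joined to all their vertices. Put
\[
G=\langle G_2,G_3\rangle\uplus\langle H_2,H_3\rangle,\qquad
H=\langle H_2,G_3\rangle\uplus\langle G_2,H_3\rangle.
\]
These graphs have $O(\ell n)$ vertices, none of them isolated. There are two ways of matching the components of $G$ with those of $H$. For each $q\in\{2,3\}$, one of them matches $G_q$ with $H_q$ and $H_q$ with $G_q$, and matches the other two parts with identical graphs. We call it \emph{branch $q$}. Since $G_q\not\cong H_q$ for both $q$, we have $G\not\cong H$.

For $i\le t$, let $\hat S^i$ consist of the maps of size at most $\ell$ that follow some branch $q$ in the following sense. They respect its matching of the apices and are subsets of the identity on the identical parts. They restrict to an element of $S^i_q$ from $G_q$ to $H_q$, and to the inverse of such an element from $H_q$ to $G_q$. Let $\hat S^{t+1}=\{\emptyset\}$.

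Let $i<t$, and let $s\in\hat S^{i+1}$ follow branch $q$. For either prime $r$, take the product of two $r$-strategies from (i), one of them inverted, with the fixed map on the rest of branch $q$. This is an $r$-strategy for $(\hat S^i,s)$. In the same way, (ii) gives a $2$-strategy for $(\hat S^t,\emptyset)$ in branch $2$, and a $3$-strategy for $(\hat S^t,\emptyset)$ in branch $3$. So $\hat S^0,\dots,\hat S^{t+1}$ is a special chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Two one-vertex graphs of different colours have the special chain $S^0=\{\emptyset\}$ of length $0$. Apply Lemma~\ref{lem:step} $t$ times, and then Lemmas~\ref{lem:colours} and~\ref{lem:chain}.
\end{proof}

\appendix
\section{Expanders}

We use the following fact \cite{Bol}. There is an $\varepsilon>0$ such that for every sufficiently large even $N$ there is a $3$-regular graph on $N$ vertices in which every set $Z$ of at most $N/2$ vertices has at least $\varepsilon|Z|$ outgoing edges. Such a graph is connected.

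\begin{lem}\label{lem:expander}
For every $m\ge1$ there is a connected $3$-regular graph $K$ with $O(m)$ vertices such that deleting at most $m$ vertices always leaves a component containing more than half of $V(K)$.
\end{lem}

\begin{proof}
Take such a graph with $N=O(m)$ and $N>(1+3/\varepsilon)m$. Suppose that $|U|\le m$ and that all components of $K-U$ have at most $N/2$ vertices. Every edge leaving a component ends in $U$. Summing over the components gives $\varepsilon(N-m)\le3m$, a contradiction.
\end{proof}

\providecommand{\balpha}{\boldsymbol{\alpha}}
\end{document}
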